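\documentclass[a4paper,notitlepage]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Optimal bounds for the linear and algebraic independence of the special values of a Dirichlet series with periodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L\neq0$ be a Dirichlet series whose coefficients are arbitrary complex numbers of period $d$.
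Nishimoto proved that the coefficients and the values $L(j)$, where $2\le j\le a$ and $j\equiv a \pmod 2$, span a $\Q$-vector space of dimension $\gg\log a$.
Using the algebraic independence of Dirichlet $L$-values recently announced by OpenAI, we obtain the bound $\lfloor a/2\rfloor+1-\lfloor d/2\rfloor$ for all $a$ and $d$, and show that it is optimal over $\Qb$.
At non-critical integers we find the exact minima of the dimension over $\Q$ and of the transcendence degree. The loss is then governed by the number of divisors of $d$.
Moreover, all but at most $d$ of the non-critical values are algebraically independent, and this is optimal too.
We also treat products and quotients of such series.
\end{abstract}

\section{Introduction}
For a primitive Dirichlet character $\chi$ and an integer $j\ge2$ with $\chi(-1)=(-1)^j$, the number $L(j,\chi)$ is an algebraic multiple of $\pi^j$.
No such formula is available for the other parity, which includes the odd zeta values.
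Much work has therefore gone into the dimension of the space that these values span.
More generally, let
\[
 L(s)=\sum_{k=1}^{\infty}\frac{a_k}{k^s}\qquad(a_k\in\C,\quad a_{k+d}=a_k)
\]
be a non-zero Dirichlet series of period $d$, and put
\[
 \delta(a;L)=\dim_{\Q}\Span_{\Q}\bigl\{a_1,\ldots,a_d,\ L(j)\bigm| 2\le j\le a,\ j\equiv a\ (\mathrm{mod}\ 2)\bigr\}.
\]
The main lower bounds as $a\to\infty$ are these.
\begin{itemize}
\item $\delta(a;\zeta)\ge\frac{1+o(1)}{1+\log2}\log a$. (T.~Rivoal \cite{Rivoal}, K.~Ball and T.~Rivoal \cite{BR})
\item $\delta(a;L)\ge\frac{1+o(1)}{d+\log2}\log a$ for every $L$. (M.~Nishimoto \cite{Nishimoto})
\item The constant $d+\log 2$ can be replaced by $1+\log2$. (S.~Fischler \cite{F1})
\item $\delta(a;\zeta)\ge0.21\sqrt{a/\log a}$. (S.~Fischler \cite{F2})
\item Bounds of order $\sqrt{a/\log a}$ hold for Dirichlet $L$-functions. (L.~Mistiaen \cite{Mistiaen})
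\end{itemize}
In December 2026 a far stronger result on Dirichlet $L$-functions was announced, with a proof formalized in Lean.

\begin{theorem}[OpenAI \cite{OAI}]\label{thm:input}
The number $\pi$ and the numbers $L(j,\chi)$, where $\chi$ runs over all primitive Dirichlet characters (the trivial one included) and $j\ge2$ satisfies $\chi(-1)=(-1)^{j-1}$, are algebraically independent over $\Qb$.
\end{theorem}

We take this statement from \cite[Input 4.4]{Xiang}, where the $L$-values are stated to be algebraically independent over a field containing $\Qb(\pi)$.
We use it as a cited result. To our knowledge it has not yet appeared in a journal, and we have not checked the formal proof.
Theorem~\ref{thm:main}, Corollary~\ref{cor:delta} and Theorem~\ref{thm:general} below depend on it. Theorem~\ref{thm:critical} does not.

Theorem~\ref{thm:input} determines $\delta(a;L)$ for a Dirichlet $L$-function, and J.~Li \cite[Appendix A]{Li} has deduced the Chowla--Milnor conjecture from it.
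Nishimoto's theorem, however, allows arbitrary complex coefficients, and then the values need not be independent.
Any $d$ of them can be prescribed at will, and some of them can vanish even when the coefficients are integers.
We determine how much independence can be lost in this way.

\begin{definition}
Extend $a_k$ periodically to $k\in\Z$.
An integer $j\ge2$ is \emph{critical} for $L$ if $a_{-k}=(-1)^ja_k$ for all $k$, and \emph{non-critical} otherwise.
For a field $K\subset\Qb$ and a non-empty finite set $J$ of integers $\ge2$, put
\begin{align*}
 \delta_K(J;L)&=\dim_K\Span_K\bigl\{a_1,\ldots,a_d,\ L(j)\bigm|j\in J\bigr\},\\
 t(J;L)&=\trdeg_{\Q(\pi)}\Q\bigl(\pi,a_1,\ldots,a_d,\ L(j)\ (j\in J)\bigr).
\end{align*}
Let $\tau(d)$ be the number of positive divisors of $d$. Put
\[
 \tau^+(d)=\tau(d),\qquad \tau^-(d)=\max_{q\mid d,\ q\ge3}\tau(d/q),\qquad
 d^+=\lfloor d/2\rfloor+1,\qquad d^-=\lceil d/2\rceil-1 .
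\]
\end{definition}

We identify the signs $\pm$ with $\pm1$.
If $d\le2$, every even integer is critical and $\tau^-(d)$ is not needed.
Note that $\delta_\Q\ge\delta_{\Qb}$.

\begin{theorem}\label{thm:main}
Let $L\ne0$ be a Dirichlet series of period $d$ with complex coefficients.
\begin{enumerate}
\item If all $j\in J$ are non-critical and have the same sign $\e=(-1)^{j-1}$, then
\[
 \delta_{\Qb}(J;L)\ge|J|+2-\tau^\e(d),\qquad t(J;L)\ge|J|+1-\tau^\e(d).
\]
\item After discarding at most $d$ non-critical integers, the values of $L$ at all the remaining non-critical integers are algebraically independent over $\Q(\pi)$.
\item For every $J$, we have $\delta_{\Qb}(J;L)\ge|J|+1-\lfloor d/2\rfloor$.
\item If the coefficients are rational, then $\delta_{\Qb}(J;L)\ge|J|+2-\tau(d)$ for every $J$.
\end{enumerate}
Each of these bounds is optimal for every $d$.
In (i) and (iv), equality is attained with integer coefficients, and with $\delta_\Q$ in place of $\delta_{\Qb}$.
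\end{theorem}

For Nishimoto's dimension this gives the following.

\begin{corollary}\label{cor:delta}
For all $a\ge2$ and all $L\neq0$ of period $d$, we have
\[
 \delta(a;L)\ge\lfloor a/2\rfloor+1-\lfloor d/2\rfloor .
\]
If $a$ is non-critical or the coefficients are rational, we have
\[
 \delta(a;L)\ge\lfloor a/2\rfloor+2-\tau(d).
\]
The inequality $\delta(a;L)\ge2$ holds for every $L\ne0$ of period $d$ if and only if $a\ge2\tau(d)$.
\end{corollary}

Thus the loss at non-critical integers is only $d^{o(1)}$, however the coefficients are chosen.
At critical integers it can be of order $d$, even over $\Q$.

\begin{theorem}\label{thm:critical}
Suppose that $(-1)^j=\e$ for all $j\in J$.
Let $L\ne0$ be a series of period $d$ for which these integers are critical, and let $\rho=\dim_\Q\Span_\Q\{a_1,\ldots,a_d\}$. Then
\[
 \delta_\Q(J;L)\ge|J|+1+\rho-d^\e .
\]
If $d\ge3$ and $|J|\ge d^\e-1$, equality holds for some such $L$ with $\rho\le\varphi(d)/2$.
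\end{theorem}

For example, let $d=2p$ with $p$ an odd prime, and let $a\ge 2p$ be even.
Then some $L$ satisfies $\delta(a;L)\le a/2-(p+1)/2$.
One point is left open. In the critical case, Theorem~\ref{thm:critical} locates the minimum of $\delta_\Q$ only up to an additive error $\varphi(d)/2-1$.

The method also applies beyond periodic coefficients.
Let $\mathcal R$ be the $\C$-algebra of meromorphic functions generated by the $k^{-s}$ and the $L(us+v,\chi)$, where $k,u\ge1$ and $v$ are integers and $\chi$ is primitive.
It contains every Dirichlet series whose coefficients are periodic, quasi-polynomial, or Dirichlet convolutions of such sequences.
Let $\mathcal F$ be its field of fractions.

\begin{theorem}\label{thm:general}
For each $F\in\mathcal F$ there is an integer $j_0$ with the following properties.
\begin{enumerate}
\item If $F\in\mathcal R$ and $F$ is not a Dirichlet polynomial, the numbers $F(j)$, $j\ge j_0$, are linearly independent over $\Qb$.
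\item Fix a parity. The numbers $F(j)$, with $j\ge j_0$ of that parity, either lie in a finitely generated field or are algebraically independent.
\end{enumerate}
\end{theorem}

To prove these results, we write $L(j)$ as a linear form in Dirichlet $L$-values whose coefficients are Dirichlet polynomials evaluated at $j$. This is done in section 2.
In section 3 we count the real zeros of these polynomials and of $L$ itself, by Descartes' rule of signs and Laguerre's extension of it to integrals \cite[Part V]{PS}.
Transcendental coefficients are handled in section 4, where the numbers of algebraic and linear relations are bounded in terms of such zeros.
Section 5 contains the proofs of the theorems and the extremal examples.

\section{Construction of the linear forms}
Let $V$ be the space of functions $f\colon\Z\to\C$ of period $d$, and put $L(s,f)=\sum_{k\ge1}f(k)k^{-s}$.
We write $\delta_K(J;f)$ and $t(J;f)$ for the quantities attached to this series, and $\rho_K(f)$ for the dimension of the $K$-span of the values of $f$.
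Put $f^\pm(k)=\frac12\bigl(f(k)\pm f(-k)\bigr)$ and $V^\pm=\{f^\pm\mid f\in V\}$.
Then $\dim V^\pm=d^\pm$.
An integer $j$ with $(-1)^{j-1}=\e$ is non-critical exactly when $f^\e\ne0$.

Let $X$ be the set of primitive characters $\chi$ whose conductor $q_\chi$ divides $d$, and let $X^\e$ be the subset where $\chi(-1)=\e$.
For $l\ge1$, put $\chi_l(k)=\chi(k/l)$ if $l\mid k$, and $\chi_l(k)=0$ otherwise.
The next lemma is known (see \cite{CDZ,SW}), and we recall its proof.

\begin{lemma}\label{lem:basis}
The functions $\chi_l$, with $\chi\in X$ and $l\mid d/q_\chi$, form a basis of $V$.
\end{lemma}
\begin{proof}
They lie in $V$, and their number is $\sum_{l\mid d}\varphi(d/l)=d$. So it suffices to show that they span $V$.
For $m\mid d$, an element of $V$ supported on $\{k\mid\gcd(k,d)=m\}$ is a linear combination of functions $\psi_m$, where $\psi$ is a Dirichlet character modulo $d/m$.
If $\psi$ is induced by the primitive character $\chi$, then
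\[
 \psi(k)=\chi(k)\sum_{l\mid\gcd(k,d/m)}\mu(l),\qquad\text{so}\qquad
 \psi_m=\sum_{l\mid d/m}\mu(l)\chi(l)\chi_{ml}.
\]
Only those $l$ prime to $q_\chi$ contribute, and for them $ml\mid d/q_\chi$.
\end{proof}

Write $f=\sum c_{\chi,l}(f)\chi_l$. Each $c_{\chi,l}(f)$ is a linear form in $f(1),\ldots,f(d)$ with algebraic coefficients. Put
\[
 P_\chi(s,f)=\sum_{l\mid d/q_\chi}c_{\chi,l}(f)\,l^{-s}.
\]
Since $\chi_l$ has the parity of $\chi$, we have
\begin{equation}\label{eq:decomp}
 L(s,f^\e)=\sum_{\chi\in X^\e}P_\chi(s,f)L(s,\chi).
\end{equation}

Let $\omega=e^{2\pi i/d}$. For $c$ prime to $d$, let $\sigma_c$ be the automorphism $\omega\mapsto\omega^c$ of $\Q(\omega)$.
For $j\ge2$ put
\[
 \gamma_{j,m}=\frac1{(2\pi i)^j}\sum_{\substack{k\in\Z\setminus\{0\},\\k\equiv m\,(d)}}\frac1{k^j},\qquad
 C_j(f)=\frac12\sum_{m=1}^df(m)\gamma_{j,m}.
\]

\begin{lemma}\label{lem:gamma}
We have $\gamma_{j,m}\in\Q(\omega)$, $\sigma_c(\gamma_{j,m})=\gamma_{j,cm}$ and $\overline{\gamma_{j,m}}=(-1)^j\gamma_{j,m}$.
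\end{lemma}
\begin{proof}
The last formula is clear. If $d\mid m$, then $\gamma_{j,m}$ is rational by Euler's theorem.
Put $z=e^{2\pi ix}$, so that $\pi\cot\pi x=\pi i\frac{z+1}{z-1}$.
Differentiating the partial fraction expansion of the cotangent $j-1$ times, we get
$\sum_{n\in\Z}(x+n)^{-j}=(2\pi i)^jS_j(z)$ with $S_j\in\Q(z)$.
Hence $\gamma_{j,m}=d^{-j}S_j(\omega^m)$ when $d\nmid m$.
\end{proof}

\begin{proposition}\label{prop:form}
Let $j\ge2$ and $\e=(-1)^{j-1}$. For every $f\in V$,
\begin{equation}\label{eq:form}
 L(j,f)=(2\pi i)^jC_j(f)+\sum_{\chi\in X^\e}P_\chi(j,f)L(j,\chi).
\end{equation}
The first term is $L(j,f^{-\e})$, and the sum is $L(j,f^\e)$.
\end{proposition}
\begin{proof}
We have $(2\pi i)^jC_j(f)=\frac12\sum_{k\ne0}f(k)k^{-j}=L(j,f^{-\e})$. Now use \eqref{eq:decomp}.
\end{proof}

\begin{definition}
An integer $j\ge2$ is \emph{degenerate} for $f$ if all the coefficients $P_\chi(j,f)$ in \eqref{eq:form} vanish.
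We denote by $\nu(J;f)$ the number of elements of $J$ which are not degenerate for $f$.
\end{definition}

For rational coefficients, the first term of \eqref{eq:form} is controlled by the same polynomials.
The Galois argument below is classical; compare \cite{Okada,Milnor}.

\begin{lemma}\label{lem:rational}
If $f$ has rational values and $C_j(f)=0$, then $P_\chi(j,f)=0$ for all $\chi\in X$ with $\chi(-1)=(-1)^j$.
\end{lemma}
\begin{proof}
Let $c$ be prime to $d$, and put $g(k)=f(ck)$.
By Lemma~\ref{lem:gamma}, $\sigma_c(C_j(g))=C_j(f)=0$.
Since $\chi_l(ck)=\chi(c)\chi_l(k)$, we have $P_\chi(s,g)=\chi(c)P_\chi(s,f)$.
Proposition~\ref{prop:form} and \eqref{eq:decomp} give
\[
 \sum_{\chi(-1)=(-1)^j}\chi(c)P_\chi(j,f)L(j,\chi)=0 .
\]
The characters of $(\Z/d\Z)^\times$ are linearly independent, and $L(j,\chi)\ne0$ by the Euler product. The assertion follows.
\end{proof}

\section{Estimation for the number of zeros}
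\subsection{Degenerate integers}
\begin{lemma}\label{lem:descartes}
Let $\lambda_1,\ldots,\lambda_r$ be distinct real numbers, and let $c_1,\ldots,c_r\in\C$ be not all zero.
Then $\sum_ic_ie^{\lambda_ix}$ has at most $r-1$ real zeros, counted with multiplicity.
\end{lemma}
\begin{proof}
Taking the real or the imaginary part, we may assume that the $c_i$ are real.
Divide by one of the exponentials, differentiate, and use Rolle's theorem and induction on the number of non-zero terms.
\end{proof}

\begin{proposition}\label{prop:degenerate}
Assume $f^\e\ne0$. Let $D$ be a set of degenerate integers $j$ with $(-1)^{j-1}=\e$.
Then $|D|\le\tau^\e(d)-1$.
Moreover, the values of $f^\e$ generate a field of transcendence degree at most $d^\e-|D|$.
\end{proposition}
\begin{proof}
Choose $\chi\in X^\e$ with $P_\chi(\,\cdot\,,f)\ne0$, and put $r=\tau(d/q_\chi)$.
An odd character has conductor at least $3$, so $r\le\tau^\e(d)$.
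The polynomial $P_\chi(\,\cdot\,,f)$ vanishes on $D$, so $|D|\le r-1$ by Lemma~\ref{lem:descartes}.

The same lemma shows that the matrix $(l^{-j})$, with $l\mid d/q_\chi$ and $r$ distinct real values of $j$, is invertible.
Hence the linear forms $P_\chi(j,\,\cdot\,)$, $j\in D$, are linearly independent on $V^\e$.
They vanish at $f^\e$, which therefore lies in a subspace of dimension $d^\e-|D|$ defined over $\Qb$.
\end{proof}

\subsection{Real zeros of $L(s,f)$}
For $s>1$, summation of a geometric series gives
\begin{equation}\label{eq:integral}
 \Gamma(s)L(s,f)=\int_0^\infty\frac{G(x)\,x^{s-1}}{2\sinh(xd/2)}\,\mathrm{d}x,\qquad
 G(x)=\sum_{m=1}^df(m)e^{(d-2m)x/2}.
\end{equation}

\begin{lemma}\label{lem:G}
Let $W$ be one of $V,V^+,V^-$, and let $f\in W$ be real-valued and non-zero.
Then $G$ has at most $\dim W-1$ distinct positive zeros.
\end{lemma}
\begin{proof}
For $W=V$ this is Lemma~\ref{lem:descartes}. In the other cases put $w=\cosh(x/2)>1$.

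Let $W=V^-$. Then $G(x)=2\sum_{m=1}^{d^-}f(m)\sinh\bigl((d-2m)x/2\bigr)$.
For $k\ge1$, the quotient $\sinh(kx/2)/\sinh(x/2)$ is a linear combination of the non-negative powers $w^{k-1},w^{k-3},\ldots$.
So $G(x)/\sinh(x/2)$ is a non-zero linear combination of the $d^-$ non-negative powers $w^{d-3},w^{d-5},\ldots$, and Lemma~\ref{lem:descartes} applies.

Let $W=V^+$. Write $d=2h+\eta$ with $\eta\in\{0,1\}$, so that $h=d^+-1$. Then
\[
 G(x)=\sum_{m=1}^{d-1}f(m)\cosh\bigl((d-2m)x/2\bigr)+f(d)e^{-xd/2}.
\]
The sum equals $w^\eta A(w^2)$, where $A$ is zero or a polynomial of degree less than $h$.
Next,
\[
 e^{-x/2}=w\bigl(1-\sqrt{1-w^{-2}}\bigr)
\]
is a series in $w^{-1},w^{-3},\ldots$ with positive coefficients.
Hence $e^{-xd/2}=w^\eta B(w^2)$, where $B(y)=\sum_{i\ge1}b_iy^{-i}$ converges for $y>1$, and the $b_i$ are non-negative and not all zero.
In particular $B^{(h)}$ has no zero in $y>1$.
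If $f(d)\ne0$, Rolle's theorem shows that $A+f(d)B$ has at most $h$ zeros there.
If $f(d)=0$, then $A\neq0$, and it has fewer than $h$ zeros.
\end{proof}

\begin{proposition}\label{prop:realzeros}
Let $W$ be one of $V,V^+,V^-$, and let $f\in W$ be non-zero.
Then $L(s,f)$ has at most $\dim W-1$ distinct real zeros $s>1$.
\end{proposition}
\begin{proof}
We may assume that $f$ is real-valued.
Let $x_1,\ldots,x_r$ be the positive points where $G$ changes sign. By Lemma~\ref{lem:G}, $r\le\dim W-1$.
Suppose that $L(s,f)$ has distinct zeros $s_0,\ldots,s_r>1$.
Choose a non-zero real linear combination $H(x)$ of the $x^{s_i-1}$ which vanishes at $x_1,\ldots,x_r$.
By Lemma~\ref{lem:descartes}, these zeros are simple and $H$ has no other positive zero.
So $GH$ has constant sign and is not identically zero.
But \eqref{eq:integral} gives $\int_0^\infty G(x)H(x)/\sinh(xd/2)\,\mathrm{d}x=0$, a contradiction.
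\end{proof}

\section{Estimation for the number of relations}
\subsection{Algebraic relations}
Theorem~\ref{thm:input} is used throughout this subsection.

\begin{proposition}\label{prop:trdeg}
For every non-zero $f\in V$, we have
\[
 t(J;f)\ge\nu(J;f),\qquad \delta_{\Qb}(J;f)\ge\nu(J;f)+1 .
\]
\end{proposition}
\begin{proof}
Let $E$ be the field generated over $\Qb(\pi)$ by the values of $f$ and the $L(j,f)$, $j\in J$.
Let $\Xi$ be the family of the numbers $L(j,\chi)$ with $j\in J$, $\chi\in X$ and $\chi(-1)=(-1)^{j-1}$.
If $j\in J$ is not degenerate, \eqref{eq:form} expresses one member of $\Xi$ with this $j$ in terms of the other members with the same $j$, with coefficients in $E$.
Hence $\trdeg_EE(\Xi)\le|\Xi|-\nu(J;f)$. By Theorem~\ref{thm:input},
\[
 |\Xi|\le\trdeg_{\Qb(\pi)}E(\Xi)\le t(J;f)+|\Xi|-\nu(J;f).
\]
This is the first inequality.

The second one is unchanged when $f$ is multiplied by a non-zero constant, so we may assume that $f$ takes the value $1$.
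The space which defines $\delta_{\Qb}(J;f)$ then has a basis containing $1$. Therefore $t(J;f)\le\delta_{\Qb}(J;f)-1$.
\end{proof}

\begin{proposition}\label{prop:intzeros}
For non-zero $g\in V$, the number of integers $j\ge2$ with $L(j,g)=0$ is at most $\rho_{\Qb}(g)-1+\lfloor d/2\rfloor$.
\end{proposition}
\begin{proof}
Let $Z$ be a non-empty finite set of such integers.
Then $\delta_{\Qb}(Z;g)=\rho_{\Qb}(g)$, so $\nu(Z;g)\le\rho_{\Qb}(g)-1$ by Proposition~\ref{prop:trdeg}.
If $j\in Z$ is degenerate, Proposition~\ref{prop:form} gives $L(j,g^+)=L(j,g^-)=0$.
One of $g^\pm$ is non-zero, and $d^-\le d^+$.
By Proposition~\ref{prop:realzeros}, there are at most $d^+-1=\lfloor d/2\rfloor$ such $j$.
\end{proof}

\subsection{Linear relations}
We now turn linear relations among the values of one series into zeros of another series.
Let $R=\bigoplus_{n\ge0}R_n$ be a $\Qb$-subalgebra of $\C$ equipped with a grading. Two cases will occur.
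\begin{enumerate}
\item[(A)] $R$ is generated by the numbers in Theorem~\ref{thm:input}. By that theorem it is a polynomial ring, and we put $\deg\pi=1$ and $\deg L(j,\chi)=j$.
Then $L(j,\chi)\in R_j$ for every primitive $\chi$ and every $j\ge2$.
We take $W=V$, and $J$ is arbitrary.
\item[(B)] $R=\Qb[\pi]$ with $\deg\pi=1$. This needs only the transcendence of $\pi$.
We take $W=V^\e$, and assume $(-1)^j=\e$ for all $j\in J$.
\end{enumerate}
In both cases, Proposition~\ref{prop:form} provides $\theta_{j,m}\in R_j$ such that
\begin{equation}\label{eq:theta}
 L(j,g)=\sum_{m=1}^dg(m)\theta_{j,m}\qquad(g\in W,\ j\in J).
\end{equation}

\begin{lemma}\label{lem:functional}
Let $c_1,\ldots,c_r\in\C$ with $c_1\ne0$.
There is an $R$-linear map $\phi\colon\C\to\C$ with $\phi(c_i)\in R$ for all $i$ and $\phi(c_1)\ne0$.
\end{lemma}
\begin{proof}
Regard $\C$ as a vector space over the field of fractions of $R$, and take a linear functional which does not vanish at $c_1$.
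Multiply it by a common denominator of its values at the $c_i$.
\end{proof}

\begin{proposition}\label{prop:leading}
In either case, let $f\in W$ be non-zero.
There is a non-zero $g\in W$ with $\rho_{\Qb}(g)\le\rho_{\Qb}(f)$ such that, for every field $K\subset\Qb$,
\[
 \delta_K(J;f)\ge\rho_K(f)+\#\{j\in J\mid L(j,g)\ne0\}.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:functional}, choose $\phi$ so that the numbers $\phi(f(m))$ lie in $R$ and are not all zero.
Let $n$ be the largest of their degrees, and let $g(m)$ be the component of degree $n$ of $\phi(f(m))$.
Then $g\ne0$, and every $\Qb$-linear relation among the values of $f$ also holds for $g$.
So $g\in W$ and $\rho_{\Qb}(g)\le\rho_{\Qb}(f)$.

By \eqref{eq:theta}, the element $\phi(L(j,f))=\sum_m\phi(f(m))\theta_{j,m}$ of $R$ has degree at most $n+j$, and its component of degree $n+j$ is $L(j,g)$.
Thus the numbers $L(j,f)$ with $L(j,g)\ne0$ are sent by $\phi$ to elements of distinct degrees greater than $n$.
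The $K$-span of the values of $f$ is sent to elements of degree at most $n$.
Hence these $L(j,f)$ are linearly independent over $K$ modulo that span.
\end{proof}

\section{Proofs of the theorems}
\subsection{The lower bounds}
\begin{proof}[Proof of Theorem~\ref{thm:main} (i)--(iv)]
Write $L(s)=L(s,f)$.

(i) We have $f^\e\neq0$, so $\nu(J;f)\ge|J|+1-\tau^\e(d)$ by Proposition~\ref{prop:degenerate}. Apply Proposition~\ref{prop:trdeg}.

(ii) Let $J$ be a finite set of non-critical integers, and let $D^\e$ be the set of its degenerate elements with $(-1)^{j-1}=\e$.
If $D^\e$ is non-empty, then $f^\e\ne0$.
By Proposition~\ref{prop:degenerate}, the values of $f$ generate a field of transcendence degree at most $d-|D^+|-|D^-|$.
By Proposition~\ref{prop:trdeg}, $t(J;f)\ge|J|-|D^+|-|D^-|$. Subtracting, we get
\[
 \trdeg_{\Q(\pi)}\Q\bigl(\pi,\ L(j)\ (j\in J)\bigr)\ge|J|-d .
\]
Discard each non-critical $j$ for which $L(j)$ is algebraic over the field generated by $\pi$ and the values at smaller non-critical integers.
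The inequality shows that at most $d$ integers are discarded, and the remaining values are algebraically independent over $\Q(\pi)$.

(iii) Take $g$ from Proposition~\ref{prop:leading} in case (A). By Proposition~\ref{prop:intzeros},
\[
 \delta_{\Qb}(J;f)\ge\rho_{\Qb}(f)+|J|-\bigl(\rho_{\Qb}(g)-1+\lfloor d/2\rfloor\bigr)\ge|J|+1-\lfloor d/2\rfloor .
\]

(iv) In the grading of case (A), $L(j)$ lies in $R_j$. So $1$ and the non-zero values $L(j)$ are linearly independent over $\Qb$.
Suppose $L(j)=0$. By \eqref{eq:form} and Theorem~\ref{thm:input}, $j$ is degenerate and $C_j(f)=0$.
With Lemma~\ref{lem:rational}, this gives $P_\chi(j,f)=0$ for all $\chi\in X$.
One of these polynomials is non-zero, and it has at most $\tau(d)$ terms.
By Lemma~\ref{lem:descartes}, there are at most $\tau(d)-1$ such $j$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:critical}]
Apply Proposition~\ref{prop:leading} in case (B), with $K=\Q$.
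By Proposition~\ref{prop:realzeros}, $L(s,g)$ vanishes at no more than $d^\e-1$ elements of $J$.
\end{proof}

\subsection{Optimality}
\begin{proof}[Optimality of Theorem~\ref{thm:main} (i) and (iv)]
If $\e=+$, put $q=1$. If $\e=-$, choose $q\mid d$ with $q\ge3$ and $\tau(d/q)=\tau^-(d)$.
Let $f_0\ne0$ be an integer-valued function of period $q$ with $f_0(-k)=\e f_0(k)$.
Given a set $Z$ of at most $\tau^\e(d)-1$ integers $\ge2$, choose integers $c_l$, not all zero, such that $P(s)=\sum_{l\mid d/q}c_ll^{-s}$ vanishes on $Z$.
Then
\begin{equation}\label{eq:example}
 L(s)=P(s)L(s,f_0)
\end{equation}
is non-zero and vanishes on $Z$. Its coefficients form an integer-valued element of $V^\e$.
If $Z\subset J$ and $|Z|=\tau^\e(d)-1$, we obtain
\[
 \delta_\Q(J;L)\le|J|+2-\tau^\e(d),\qquad t(J;L)\le|J|+1-\tau^\e(d).
\]
Every $j$ with $(-1)^{j-1}=\e$ is non-critical for $L$, so equality holds in (i).
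The case $\e=+$, with arbitrary $J\supset Z$, gives equality in (iv).
\end{proof}

\begin{proof}[Optimality of Theorem~\ref{thm:main} (ii)]
Let $Z$ be a set of $d$ odd integers $\geq3$.
By Proposition~\ref{prop:realzeros}, the map $f\mapsto(L(j,f))_{j\in Z}$ is an isomorphism $V\to\C^d$.
The image of $V^-$ is a proper subspace, so it misses some point of $\Q^d$.
For the corresponding $f$, the $d$ elements of $Z$ are non-critical and the values there are rational.
All of them have to be discarded.
\end{proof}

\begin{proof}[Optimality of Theorem~\ref{thm:main} (iii), and equality in Theorem~\ref{thm:critical}]
Assume $d^\e\ge1$, and let $Z\subset J$ consist of $d^\e-1$ integers with $(-1)^j=\e$.
Put $K_d=\Q(\omega+\omega^{-1})$.
By Lemma~\ref{lem:gamma}, the numbers $\gamma_{j,m}$ with $j\in Z$ lie in $K_d$ if $\e=+$, and in $(\omega-\omega^{-1})K_d$ if $\e=-$.
So the $d^\e-1$ equations $C_j(f)=0$, $j\in Z$, have a non-zero solution $f\in V^\e$ with values in $K_d$.
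Then $L(s,f)$ vanishes on $Z$, and
\[
 \delta_K(J;f)\le\rho_K(f)+|J|+1-d^\e .
\]
For $K=\Qb$ and $\e=+$, the right-hand side is $|J|+1-\lfloor d/2\rfloor$.
For $K=\Q$ and $d\ge3$, we have $\rho_\Q(f)\le[K_d:\Q]=\varphi(d)/2$, and we get the case of equality in Theorem~\ref{thm:critical}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delta}]
The set $J=\{2\le j\le a\mid j\equiv a\ (\mathrm{mod}\ 2)\}$ has $\lfloor a/2\rfloor$ elements, and $\tau^-(d)\le\tau(d)$.
So the two bounds follow from Theorem~\ref{thm:main}.
If $\delta(a;L)=1$, then $L$ is a multiple of a series with rational coefficients, and the second bound gives $a<2\tau(d)$.
Conversely, if $a<2\tau(d)$, the series \eqref{eq:example} with $\e=+$ and $Z=J$ has $\delta(a;L)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Every element of $\mathcal R$ is a Dirichlet series which converges absolutely in some half-plane.
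If it is non-zero, its first non-zero term dominates as $s\to+\infty$.
Hence a non-zero element of $\mathcal F$ is finite and non-zero at all large integers.

\begin{proof}[Proof of (i)]
Write $F=\sum_{i=1}^rc_iM_i$, where $c_i\in\C^\times$ and the $M_i$ are $\C$-linearly independent monomials in the generators of $\mathcal R$.
In the grading of case (A), there are integers $U_i\ge0$ and $N_i$ such that $M_i(j)$ is homogeneous of degree $U_ij+N_i$ for large $j$.
Since $F$ is not a Dirichlet polynomial, we may assume $U_1\ge1$.

Take $\phi$ from Lemma~\ref{lem:functional}.
Let $(U,N)$ be the lexicographically largest of the pairs $(U_i,N_i+\deg\phi(c_i))$ with $\phi(c_i)\ne0$. Then $U\ge1$.
Put $F^*=\sum c_i^*M_i$, where $i$ runs over the indices attaining this maximum and $c_i^*$ is the highest homogeneous component of $\phi(c_i)$.
We have $F^*\ne0$, so $F^*(j)\neq0$ for large $j$.
Therefore $\phi(F(j))=\sum_i\phi(c_i)M_i(j)$ has degree exactly $Uj+N$ for large $j$.
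These degrees are distinct, which proves the linear independence.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $j$ run over large integers of the given parity.
Call a generator $L(us+v,\chi)$ \emph{free} if $\chi(-1)=(-1)^{uj+v-1}$ for these $j$.
Let $\mathcal F_0$ be the field generated over $\C$ by all the other generators, whose values at $j$ are in $\Qb(\pi)$.
Write
\[
 F=\frac{A(Y_1,\ldots,Y_r)}{B(Y_1,\ldots,Y_r)},\qquad Y_i=L(u_is+v_i,\chi_i).
\]
Here the $Y_i$ are distinct free generators, $A,B\in\mathcal F_0[T_1,\ldots,T_r]$ are coprime, the denominator is not the zero function, and each $T_i$ occurs in $A$ or $B$.

The coefficients of $A$ and $B$ involve finitely many complex constants and characters.
By Lemma~\ref{lem:gamma}, their values at all large $j$ lie in a field $E$ generated by $\pi$, one root of unity and those constants.
If $r=0$, then $F(j)\in E$, which is the first alternative.

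Let $r\ge1$, and arrange that $(u_r,v_r)$ is lexicographically largest among the $(u_i,v_i)$.
Choose a maximal subfamily $\Xi$ of the $L$-values in Theorem~\ref{thm:input} which is algebraically independent over $E$.
By that theorem, $\Xi$ omits at most $\trdeg_\Q E<\infty$ of these values.
So there is $j_0$ such that, for $j\ge j_0$, the numbers $Y_1(j),\ldots,Y_r(j)$ are distinct members of $\Xi$, and $u_ij+v_i\le u_rj+v_r$ for all $i$.

Since $A$ and $B$ are coprime and $T_r$ occurs in one of them, the polynomial
\[
 B\,\frac{\partial A}{\partial T_r}-A\,\frac{\partial B}{\partial T_r}
\]
is non-zero. Increase $j_0$ so that, for $j\ge j_0$, it stays non-zero when its coefficients are evaluated at $j$, and the denominator of $F$ does not vanish at $j$.
Then $F(j)$ is a non-constant rational function of $Y_r(j)$ over $E_j=E(\Xi\setminus\{Y_r(j)\})$. Hence it is transcendental over $E_j$.
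For $j_0\le j'<j$, the numbers $Y_i(j')$ are $L$-values at integers less than $u_rj+v_r$, so $F(j')\in E_j$.
Thus each value is transcendental over the field generated by the preceding ones, which is the second alternative.
\end{proof}

The proof tells us which alternative occurs.
For instance, $\sum\varphi(k)k^{-s}=\zeta(s-1)/\zeta(s)$ falls under the second one for both parities.
The function $\zeta(s)^2/\zeta(2s)$ falls under the second one at odd integers, but is rational at even integers.
So (i) does not extend to $\mathcal F$.

\subsection{Small periods}
Assume $d^+\le\tau(d)+1$, which holds for $d=1,2,3,4,5,6,8,12$.
If $a$ is critical and $\rho\ge2$, Theorem~\ref{thm:critical} gives $\delta(a;L)\ge\lfloor a/2\rfloor+2-\tau(d)$.
Corollary~\ref{cor:delta} gives the same bound in all other cases.
In view of \eqref{eq:example}, for these $d$ and every $a\ge2$ we have
\[
 \min_{L\ne0}\delta(a;L)=\max\bigl\{1,\ \lfloor a/2\rfloor+2-\tau(d)\bigr\}.
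\]
Table~\ref{table} compares the resulting thresholds with those of \cite{Nishimoto}.

\begin{table}[ht]
\centering
\begin{tabular}{|c||r|r||r|r|}
\hline
 &\multicolumn{2}{c||}{$\delta(a;L)\ge2$}&\multicolumn{2}{c|}{$\delta(a;L)\ge3$}\\\hline
$d$&in \cite{Nishimoto}&least&in \cite{Nishimoto}&least\\\hline
$1$&$9$&$3$&$173$&$5$\\\hline
$2$&$89$&$5$&$4937$&$7$\\\hline
$3$&$549$&$5$&$78235$&$7$\\\hline
$4$&$2595$&$7$&$990205$&$9$\\\hline
\end{tabular}
\caption{Odd $a$ for which the inequality holds for every $L\ne0$ of period $d$}
\label{table}
\end{table}

\begin{thebibliography}{99}
\bibitem{BR} K.~Ball and T.~Rivoal, Irrationalit\'e d'une infinit\'e de valeurs de la fonction z\^eta aux entiers impairs, \emph{Invent. Math.} \textbf{146} (2001), 193--207.
\bibitem{CDZ} P.~Codec\`a, R.~Dvornicich and U.~Zannier, Two problems related to the non-vanishing of $L(1,\chi)$, \emph{J. Th\'eor. Nombres Bordeaux} \textbf{10} (1998), 49--64.
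\bibitem{F1} S.~Fischler, Irrationality of values of $L$-functions of Dirichlet characters, \emph{J. London Math. Soc.} \textbf{101} (2020), 857--876.
\bibitem{F2} S.~Fischler, Linear independence of odd zeta values using Siegel's lemma, arXiv:2109.10136.
\bibitem{Li} J.~Li, Dimension and irrationality in Chowla--Milnor spaces, arXiv:2612.44802.
\bibitem{Milnor} J.~Milnor, On polylogarithms, Hurwitz zeta functions, and the Kubert identities, \emph{Enseign. Math.} \textbf{29} (1983), 281--322.
\bibitem{Mistiaen} L.~Mistiaen, Linear independence of values of Dirichlet $L$ functions, arXiv:2512.02612.
\bibitem{Nishimoto} M.~Nishimoto, On the linear independence of the special values of a Dirichlet series with periodic coefficients, arXiv preprint, February 2011.
\bibitem{Okada} T.~Okada, On an extension of a theorem of S.~Chowla, \emph{Acta Arith.} \textbf{38} (1981), 341--345.
\bibitem{OAI} OpenAI, Lean library on periods, December 2026, declaration \texttt{DirichletOverOne.assembled}, as quoted in \cite[Input 4.4]{Xiang}.
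\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.
\bibitem{Rivoal} T.~Rivoal, La fonction z\^eta de Riemann prend une infinit\'e de valeurs irrationnelles aux entiers impairs, \emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{331} (2000), 267--270.
\bibitem{SW} E.~Saias and A.~Weingartner, Zeros of Dirichlet series with periodic coefficients, \emph{Acta Arith.} \textbf{140} (2009), 335--344.
\bibitem{Xiang} Li Xiang, Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values, arXiv:2612.21001.
\end{thebibliography}

\end{document}
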